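\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\cube}{\mathrm{cube}}
\newcommand{\IZ}{\mathrm{IZ}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}

\title[The de Rham theorem for diffeological spaces]
{A double complex proof of the de Rham theorem for diffeological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuribayashi proved that the singular de Rham complex of any diffeological
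space computes its singular cohomology algebra, and that it is
quasi-isomorphic to Souriau's de Rham complex for finite dimensional smooth
CW complexes and parametrized stratifolds. We give a short proof of the whole
theorem. The tensor product of cochains and forms in its statement is a
\v{C}ech--de Rham double complex, whose rows and columns are contracted by
one-line formulas commuting with all simplicial operators. The formula for
the rows also gives the comparison with Souriau's complex.
\end{abstract}

\maketitle

\section{Introduction}

A diffeological space carries two de Rham complexes. An element of Souriau's
complex \cite{So} assigns a differential form to every plot. An element of
Kuribayashi's {\it singular de Rham complex} \cite{K} assigns a form to every
smooth singular simplex, compatibly with faces and degeneracies. The main
theorem of \cite{K} has two halves. The first connects the singular de Rham
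complex of an arbitrary diffeological space with its singular cochain algebra
by multiplicative quasi-isomorphisms, compatibly with the cubical integration
of Iglesias-Zemmour \cite{IZ}. The second says that the two de Rham complexes
have the same cohomology for finite dimensional smooth CW complexes \cite{II}
and for parametrized stratifolds \cite{Kr}. Some hypothesis is needed here,
as the irrational torus shows \cite[Remark 2.9]{K}.

The core of the first half is that the two inclusions
\begin{equation}\label{eq:zigzag}
C^*_{PL}(K)\longrightarrow (C_{PL}\otimes A_{DR})^*(K)
\longleftarrow A^*_{DR}(K)
\end{equation}
are quasi-isomorphisms for every simplicial set $K$. The proof in \cite{K}
follows F\'elix, Halperin and Thomas \cite[\S 10]{FHT}. One shows that the
three simplicial algebras are extendable and acyclic, and then invokes the
comparison theorem \cite[Proposition 10.5]{FHT}, which is proved by induction
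over skeleta. A quick way to verify extendability is given by Baskov
\cite[\S 5]{Ba}, but the comparison theorem is still needed there. Dupont's
contraction \cite{D}, and the description of it by Manetti and Lunardon
\cite{L}, avoid that theorem. They rest instead on identities for Whitney
forms and higher homotopy operators, and they treat the integration map
rather than \eqref{eq:zigzag}.

We prove \eqref{eq:zigzag} directly. An element of its middle term is, on
each simplex, a family of forms $\omega(i_0,\dots,i_p)$ indexed by tuples of
vertices. The two differentials are contracted by
\[
\sum_i x_i\,\omega(i,i_1,\dots,i_p)
\qquad\text{and}\qquad
P_{\min(i_0,\dots,i_p)}\,\omega(i_0,\dots,i_p),
\]
where the $x_i$ are the barycentric coordinates and $P_i$ is the Poincar\'e
operator centred at the $i$th vertex. Both formulas commute with every
non-decreasing map, so they apply to all $K$ at once. No extension of forms,
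induction over skeleta or Whitney form is involved.

The rest of the proof is also shortened. A single acyclic model lemma does
the work of the two versions used in \cite{K}. For the second half we apply
the first formula again, with a partition of unity in place of the $x_i$.
This gives one gluing lemma, which replaces the Mayer--Vietoris arguments of
\cite{K} and also covers manifolds, so the classical de Rham theorem is not
assumed. Besides calculus on manifolds, we quote only three textbook facts,
each stated where it is needed: the comparison of double complexes, the
normalization of simplicial chains, and barycentric subdivision.

The ingredients are classical. The double complex method and the first
formula are Weil's \cite{W}; see also \cite[\S 8]{BT}. Barycentric
coordinates and the operators $P_i$ are the materials of Dupont's
contraction, which is the closest earlier work. The passage from
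\eqref{eq:zigzag} to integration is that of \cite[\S 10]{FHT}. Acyclic models
are due to Eilenberg and Mac Lane \cite{EM} and were brought into de Rham
theory in \cite{BG}; the smooth singular complexes are compared in \cite{K}
and \cite[\S 3.2]{Ki}. The progression from convex sets to manifolds follows
Bredon \cite[V.9]{Br}, and the covers in Appendix B are essentially those of
\cite{II,K}. Our contribution is the observation that the double complex in
\eqref{eq:zigzag} can be contracted simplicially, and the resulting
organization of the proof.

\section{The main results}\label{sec:main}

We first fix notation; see \cite{IZ} for the category $\Diff$ of
diffeological spaces. Subsets carry the sub-diffeology. A subset is
{\it $D$-open} if its preimage under every plot is open. A {\it homotopy} is
a smooth map $\R\times X\to Y$. Manifolds are Hausdorff and paracompact. An
element $\omega$ of Souriau's complex $\Omega^*(X)$ is a family of forms
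$\omega_p$ on the domains of the plots $p$ of $X$ such that
$\omega_{p\circ g}=g^*\omega_p$ for smooth $g$. On a manifold this is the
usual de Rham complex.

Let $\A^n=\{x\in\R^{n+1}\mid x_0+\dots+x_n=1\}$, and let $\Delta^n$ be the
convex hull of its vertices $e_0,\dots,e_n$. A non-decreasing map
$u:[m]\to[n]$ induces the affine map $u:\A^m\to\A^n$ with $u(e_k)=e_{u(k)}$.
We have simplicial sets
\[
S(X)=\Diff(\A^\bullet,X),\qquad S_\sub(X)=\Diff(\Delta^\bullet,X),
\]
written $S^D_\bullet(X)$ and $S^D_\bullet(X)_\sub$ in \cite{K}, and a
restriction map $j:S(X)\to S_\sub(X)$. Let $N(X)$ and $N^\sub(X)$ be their
normalized real chain complexes. Let $Q(X)$ be the real chain complex spanned
by the smooth cubes $\R^n\to X$, modulo those which are independent of some
variable. Its dual is $C^*_\cube(X)$, and the cochain map
$\int^\IZ:\Omega^*(X)\to C^*_\cube(X)$ is given by
$(\int^\IZ\omega)(\sigma)=\int_{[0,1]^n}\sigma^*\omega$.

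For a simplicial set $K$, let $C^*(K)$ be the algebra of normalized real
cochains, with differential $\delta=\sum(-1)^id_i^*$ and the
Alexander--Whitney product. (Multiplication by $(-1)^{p(p+1)/2}$ in degree
$p$ converts these signs to those of \cite{FHT}.) For a simplicial cochain
algebra $A$, let $A^r(K)$ be the space of simplicial maps $K\to A^r$. We use
\[
(A_{DR})_n=\Omega^*(\A^n),\qquad (C_{PL})_n=C^*(\Delta[n])
\]
and their tensor product. We identify the algebras $C^*(K)$ and $C^*_{PL}(K)$
by $\gamma\mapsto(\sigma\mapsto\sigma^*\gamma)$; the inverse is evaluation on
the top simplex. The {\it singular de Rham complex} of $X$ is
$A^*_{DR}(S(X))$, and the {\it factor map}
$\alpha:\Omega^*(X)\to A^*_{DR}(S(X))$ is given by
$\alpha(\omega)(\sigma)=\sigma^*\omega$.

\begin{thm}[{\cite[Theorem 2.4]{K}}]\label{thm:main}
{\rm (i)} For every diffeological space $X$ there is a homotopy commutative
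diagram of cochain complexes
\[
\xymatrix@C20pt@R28pt{
C^*(S_\sub(X))\ar[r]^-{\varphi}\ar[dr]_{=} &
(C_{PL}\otimes A_{DR})^*(S(X))\ar[d]_{\mu} &
A^*_{DR}(S(X))\ar[l]_-{\psi}\ar[dl]^{\int} &
\Omega^*(X)\ar[l]_-{\alpha}\ar[dl]^{\int^\IZ}\\
& C^*(S_\sub(X)) & C^*_\cube(X)\ar[l]^-{l} &
}
\]
where $\varphi$ and $\psi$ are quasi-isomorphisms of cochain algebras, $l$ is
a homotopy equivalence, and $\mu$ is induced by
$\mathrm{mult}\circ(1\otimes\int)$.

{\rm (ii)} If $X$ is a finite dimensional smooth CW complex, or the
diffeological space of a parametrized stratifold, then $\alpha$ is a
quasi-isomorphism.
\end{thm}

As in \cite{K}, the diagram passes between $S(X)$ and $S_\sub(X)$ by means of
$j$ and a natural chain homotopy inverse of $j$. The maps are written out in
\eqref{eq:maps}, and the spaces in (ii) are defined in Appendix B.

\begin{cor}\label{cor:main}
For every diffeological space $X$, the map $\int$ induces an isomorphism of
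algebras $H^*(A_{DR}(S(X)))\cong H^*(S_\sub(X);\R)$.
\end{cor}

Section \ref{sec:prelim} contains the two contractions, and Section
\ref{sec:proofs} deduces the results above. Appendix A proves the acyclic
model lemma, and Appendix B constructs the covers needed for (ii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Homotopies and double complexes}
Let $\iota_s:X\to\R\times X$ be the inclusion at level $s$. The usual
homotopy operator is defined plot by plot \cite[6.83]{IZ}:
\[
L:\Omega^q(\R\times X)\to\Omega^{q-1}(X),\qquad
(L\omega)_p=\int_0^1\iota_s^*
\big(\partial_s\,\lrcorner\,\omega_{\id\times p}\big)\,ds .
\]
It is natural in $X$ and satisfies $dL+Ld=\iota_1^*-\iota_0^*$.

\begin{lem}\label{lem:homotopy}
Each of the functors $\Omega^*$, $N$, $N^\sub$ and $Q$ sends homotopic maps
to chain homotopic maps.
\end{lem}

\begin{proof}
It suffices to treat $\iota_0$ and $\iota_1$. For $\Omega^*$ use $L$. For $Q$
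use $\sigma\mapsto\id_\R\times\sigma$. For $N$, the edge $x\mapsto x_1$ of
$S(\R)$ gives a simplicial homotopy
$\Delta[1]\times S(X)\to S(\R)\times S(X)=S(\R\times X)$, and likewise for
$N^\sub$.
\end{proof}

Put $\lambda(t)=\sin^2(\pi t/2)$. A convex subset of a Euclidean space is
contracted to any of its points $y$ by the homotopy
$(t,x)\mapsto y+\lambda(t)(x-y)$.

We use the following standard fact.
\begin{itemize}
\item[(D)] A map of first quadrant double complexes which is a
quasi-isomorphism on every row, or on every column, is a quasi-isomorphism of
total complexes. In particular, an augmentation $A\to\Tot B$ is a
quasi-isomorphism if the augmented rows (or columns) of $B$ are exact.
\end{itemize}
Our rows will be \v{C}ech complexes. Their elements are families
$\omega(i_0,\dots,i_p)$ with $p\geq-1$, the empty tuple giving the
augmentation. Given coefficients $\rho_i$ with $\sum\rho_i=1$, put
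\begin{equation}\label{eq:cech}
\begin{split}
(\delta\omega)(i_0,\dots,i_{p+1})
 &=\sum_k(-1)^k\omega(i_0,\dots,\widehat{i_k},\dots,i_{p+1}),\\
(a\omega)(i_1,\dots,i_p)&=\sum_i\rho_i\,\omega(i,i_1,\dots,i_p),
\end{split}
\end{equation}
with $a=0$ for $p=-1$. In $a\delta\omega$, the terms which omit the index $i$
add up to $\omega$, and the others add up to $-\delta a\omega$. Thus
\begin{equation}\label{eq:contract}
a\delta+\delta a=\id .
\end{equation}

\subsection{The two contractions}

\begin{prop}\label{prop:key}
For every simplicial set $K$, the morphisms of cochain algebras
\[
C^*(K)\xrightarrow{\ \varphi_K\ }(C_{PL}\otimes A_{DR})^*(K)
\xleftarrow{\ \psi_K\ }A^*_{DR}(K)
\]
induced by $\gamma\mapsto\gamma\otimes1$ and $\omega\mapsto1\otimes\omega$
are quasi-isomorphisms.
\end{prop}

\begin{proof}
Put $B^{p,q}_n=C^p(\Delta[n])\otimes\Omega^q(\A^n)$. The middle term is the
total complex of the double complex $B^{p,q}(K)$. Augment the rows by
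$B^{-1,q}_n=\Omega^q(\A^n)$ and the columns by $B^{p,-1}_n=C^p(\Delta[n])$,
using the two maps in the statement. By (D), it suffices to contract the
augmented rows and columns of $B_n$ by linear operators which commute with
$u^*$ for all non-decreasing $u:[m]\to[n]$. Indeed, such operators act on
simplicial maps from $K$ and so contract the augmented rows and columns of
$B(K)$.

The non-degenerate $p$-simplices of $\Delta[n]$ are the sequences
$i_0<\dots<i_p$. Hence an element of $B^{p,q}_n$ is an alternating function
$\omega:[n]^{p+1}\to\Omega^q(\A^n)$. The horizontal differential, including
the augmentation, is the map $\delta$ of \eqref{eq:cech}, and
\[
(u^*\omega)(i_0,\dots,i_p)=u^*\big(\omega(u(i_0),\dots,u(i_p))\big).
\]

{\it Rows.} Take $\rho_i=x_i$ in \eqref{eq:cech}. The operator $a$ preserves
alternating functions and is a contraction by \eqref{eq:contract}. It
commutes with $u^*$ because $u^*x_i=\sum_{u(k)=i}x_k$.

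{\it Columns.} Let $H_i(s,x)=e_i+s(x-e_i)$. Define $P_i=LH_i^*$ on forms of
positive degree and $P_if=f(e_i)$ on functions. Then $dP_i+P_id=\id$ on the
augmented complex $0\to\R\to\Omega^0(\A^n)\to\Omega^1(\A^n)\to\cdots$. So
\[
(b\omega)(i_0,\dots,i_p)
=P_{\min(i_0,\dots,i_p)}\big(\omega(i_0,\dots,i_p)\big)
\]
contracts the $p$th column. Since $u\circ H_i=H_{u(i)}\circ(\id\times u)$, we
have $P_iu^*=u^*P_{u(i)}$. Since $u$ is non-decreasing, it preserves minima.
Hence $b$ commutes with $u^*$.
\end{proof}

\begin{rem}
Both $a$ and $b$ preserve polynomial forms with rational coefficients, so the
same proof gives \cite[Theorem 10.9]{FHT}.
\end{rem}

\subsection{The integration map}
Define $\int:A_{DR}\to C_{PL}$ by $(\int\omega)(u)=\int_{\Delta^p}u^*\omega$
for $\omega\in\Omega^p(\A^n)$ and $u:[p]\to[n]$. This vanishes for degenerate
$u$, since $u$ then factors through $\A^{p-1}$. The map $\int$ is simplicial,
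sends $1$ to $1$, and is a cochain map by Stokes' theorem. Therefore
$\mathrm{mult}\circ(1\otimes\int)$, which sends $\gamma\otimes\omega$ to
$\gamma\cup\int\omega$, is a simplicial cochain map as well. Write
$\int_K:A^*_{DR}(K)\to C^*(K)$ and
$\mu_K:(C_{PL}\otimes A_{DR})^*(K)\to C^*(K)$ for the induced maps. By
definition,
\begin{equation}\label{eq:triangles}
\textstyle\mu_K\varphi_K=\id,\qquad \mu_K\psi_K=\int_K .
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Theorem \ref{thm:main}(i) and Corollary \ref{cor:main}}
By Lemmas \ref{lem:models} and \ref{lem:projective}, there are natural
augmentation preserving chain maps between any two of $N$, $N^\sub$ and $Q$,
and they are unique up to natural homotopy. All of them are therefore
homotopy equivalences. Choose $h:N^\sub\to N$, which is then a homotopy
inverse of $j$, and $g:N^\sub\to Q$. With $K=S(X)$, put
\begin{equation}\label{eq:maps}
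\textstyle
\varphi=\varphi_Kj^*,\quad \psi=\psi_K,\quad \mu=h^*\mu_K,\quad
\int=h^*\int_K,\quad l=g^* .
\end{equation}
The map $j^*$ is multiplicative because $j$ is simplicial. So $\varphi$ and
$\psi$ are quasi-isomorphisms of cochain algebras by Proposition
\ref{prop:key}. By \eqref{eq:triangles}, we have
$\mu\varphi=(jh)^*\simeq\id$ and $\mu\psi=\int$.

It remains to treat the square. Both $\int\circ\,\alpha$ and $l\circ\int^\IZ$
are natural cochain maps $\Omega^*(X)\to C^*(S_\sub(X))$ sending $1$ to $1$.
Such a map is the same as a natural augmentation preserving chain map from
$N^\sub(X)$ to the degreewise dual $\Omega^\vee(X)$ of $\Omega^*(X)$. These
two chain maps are homotopic by Lemmas \ref{lem:models} and
\ref{lem:projective}, and transposing the homotopy proves (i).

On cohomology we obtain $H(\int)=H(\varphi)^{-1}H(\psi)$, which proves
Corollary \ref{cor:main}. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}
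Write $C^*(X)=C^*(S_\sub(X))$. Call $X$ {\it good} if the natural map
$v=\int\circ\,\alpha:\Omega^*(X)\to C^*(X)$ is a quasi-isomorphism. By
Corollary \ref{cor:main}, this holds exactly when $\alpha$ is a
quasi-isomorphism. The empty set and the point are good. By Lemma
\ref{lem:homotopy}, a space homotopy equivalent to a good space is good. In
particular, convex sets are good.

\begin{lem}\label{lem:glue}
Let $\U=\{U_i\}$ be a $D$-open cover of $X$. Suppose that there is a smooth
partition of unity $\{\rho_i\}$ whose supports are locally finite and satisfy
$\operatorname{supp}\rho_i\subset U_i$. If every intersection
$U_{i_0\dots i_p}=U_{i_0}\cap\dots\cap U_{i_p}$ with $p\geq0$ is good, then
$X$ is good.
\end{lem}

\begin{proof}
For $F=\Omega$ and $F=C$, form the \v{C}ech double complex
$\check F^{p,q}=\prod F^q(U_{i_0\dots i_p})$. Let $S_\U\subset S_\sub(X)$
consist of the {\it small} simplices, those with image in some $U_i$. The
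naturality of $v$ gives a commutative diagram
\[
\xymatrix@R16pt{
\Omega^*(X)\ar[r]^-{v}\ar[d] & C^*(X)\ar[r]^-{\mathrm{res}} &
C^*(S_\U)\ar[d]\\
\Tot\check\Omega\ar[rr]^-{v} & & \Tot\check C .
}
\]
The bottom map is a quasi-isomorphism by the hypothesis and (D). So are the
vertical maps, since \eqref{eq:contract} applies to the augmented rows. For
$\Omega$, use the given $\rho_i$ and extend each
$\rho_i\,\omega(i,i_1,\dots,i_p)$ by zero. For $C$, choose for every small
simplex $\sigma$ an index $i(\sigma)$ such that $U_{i(\sigma)}$ contains its
image, and let $\rho_i$ be the characteristic function of
$\{\sigma\mid i(\sigma)=i\}$. That is,
$(a\gamma)(i_1,\dots,i_p)(\sigma)=\gamma(i(\sigma),i_1,\dots,i_p)(\sigma)$.

It remains to show that $\mathrm{res}$ is a quasi-isomorphism. The projection
from the unnormalized to the normalized chains of a simplicial set is a
quasi-isomorphism \cite[Theorem 8.3.8]{We}. So it suffices to show that the
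quotient $\R S_\sub(X)/\R S_\U$ of unnormalized chain complexes is acyclic.
Recall the barycentric subdivision chain map $\Sd$ and the operator $T$ with
$\partial T+T\partial=\id-\Sd$; see \cite[proof of Proposition 2.21]{H}. Each
sends an $n$-simplex $\sigma$ to the image under $\sigma$ of a fixed affine
chain in $\Delta^n$, and the mesh of $\Sd^m(\id_{\Delta^n})$ tends to zero.
Affine maps are smooth, so both operators act on our quotient.

For a smooth simplex $\sigma$, each $\sigma^{-1}(U_i)$ is open in the
ordinary topology of $\Delta^n$. Indeed, its preimage under the smooth map
$(y_0,\dots,y_n)\mapsto(y_0^2,\dots,y_n^2)$ from the unit sphere onto
$\Delta^n$ is open, and this map is a topological quotient map by
compactness. By Lebesgue's lemma, $\Sd^m\sigma$ is a sum of small simplices
for large $m$. Thus every cycle $z$ of the quotient is homologous to
$\Sd^mz=0$.
\end{proof}

We now apply Lemma \ref{lem:glue} three times.

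An open subset of $\R^n$ is good: cover it by open balls, whose intersections
are convex. A manifold is good: cover it by chart domains, whose
intersections are diffeomorphic to open subsets of Euclidean spaces.

Finally, each space in (ii) is built from the empty set by finitely many
attachments of one of the two kinds in Appendix B. Let $X$ be obtained from a
good space $Y$ by one attachment, and take the cover $\{U,V\}$ of Lemma
\ref{lem:collar}. Then $U$ and $U\cap V$ are manifolds, and $V$ is homotopy
equivalent to $Y$. Hence $X$ is good, and (ii) follows by induction. \qed

\section{Appendix}

\subsection{Appendix A: Acyclic models}
A {\it model} is a non-empty convex subset of a Euclidean space. We consider
functors $F$ from $\Diff$ to non-negatively graded real chain complexes, with
a natural augmentation $\partial:F_0\to F_{-1}=\R$. A {\it morphism} is a
natural chain map which is the identity in degree $-1$. Call $F$
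{\it acyclic} if the augmented complex $F(M)$ is exact for every model $M$.
Call $F$ {\it projective} if each $F_n$ with $n\geq0$ is a natural retract of
$\R[\Diff(M,-)]$ for some model $M$.

\begin{lem}[{cf.\ \cite{EM}}]\label{lem:models}
If $F$ is projective and $G$ is acyclic, then there is a morphism $F\to G$,
and any two are naturally chain homotopic.
\end{lem}

\begin{proof}
Every natural linear map $z:F_n\to G_k$ with $n\geq0$, $k\geq-1$ and
$\partial z=0$ equals $\partial w$ for a natural linear map
$w:F_n\to G_{k+1}$. For $F_n=\R[\Diff(M,-)]$, choose $y\in G_{k+1}(M)$ with
$\partial y=z(\id_M)$ and put $w(\sigma)=\sigma_*y$. The property passes to
retracts. Now construct a morphism $f$ inductively by solving
$\partial f_n=f_{n-1}\partial$. Construct a homotopy $T$ between $f$ and $f'$
by solving $\partial T_n=f_n-f'_n-T_{n-1}\partial$, starting from $T_{-1}=0$.
\end{proof}

We augment $N$, $N^\sub$ and $Q$ by sending each point to $1$, and
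$\Omega^\vee$ by evaluation at the constant function $1$.

\begin{lem}\label{lem:projective}
The functors $N$, $N^\sub$, $Q$ and $\Omega^\vee$ are acyclic, and the first
three are projective.
\end{lem}

\begin{proof}
Models are contractible, and all four functors take the value $\R$ on a
point. So Lemma \ref{lem:homotopy} gives acyclicity.

In degree $n$, the first three functors are the quotients of
$\R[\Diff(M,-)]$ by the degenerate elements, for $M=\A^n$, $\Delta^n$ and
$\R^n$ respectively. For $0\leq i<n$, let $E_i$ be $s_id_i$ in the simplicial
cases, and let $E_i$ set the $(i+1)$st variable equal to zero in the cubical
case. Then $E_i$ is a projection onto the span of the elements degenerate in
the $i$th direction. It preserves the corresponding span for each $k>i$:
simplicially $s_id_is_k=s_ks_id_i$, and cubically the $E_i$ commute. Hence
$(1-E_{n-1})\cdots(1-E_0)$ kills all degenerate elements and is the identity
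modulo them. It therefore induces a natural section of the quotient map.
\end{proof}

\subsection{Appendix B: Smooth CW complexes and stratifolds}
Let $W$ be a manifold with boundary and with a collar
$c:\partial W\times[0,1)\to W$. Given $f:\partial W\to Y$, put $X=Y\cup_fW$,
and let $\chi:W\to X$ be the canonical map. We consider two diffeologies on
such a set.

\smallskip
\noindent{\bf (CW)} Here $W$ is a disjoint union of closed unit $n$-balls,
$c(w,s)=(1-s)w$, and $f$ is a smooth map to a diffeological space $Y$. The
space $X$ is the pushout in $\Diff$, so its plots are the maps which locally
come from plots of $Y$ or of $W$. A {\it finite dimensional smooth CW
complex} \cite{II} is built from the empty set by such attachments, for
$n=0,1,\dots,m$.

\smallskip
\noindent{\bf (St)} A stratifold \cite{Kr} is a topological space with an
algebra $\C$ of continuous functions, subject to several axioms. We need only
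the existence of bump functions, which implies that every open set is a union
of sets $\{g\neq0\}$ with $g\in\C$. Its plots are the maps $p$ such that
$g\circ p$ is smooth for all $g\in\C$; this defines the functor $k$ of
\cite{K}. Let $(Y,\C)$ be a stratifold of dimension less than $\dim W$, let
$\partial W$ be compact, and let $g\circ f$ be smooth for all $g\in\C$. Give
$X$ the adjunction topology. Let $\C'$ consist of the functions $g$ on $X$
such that $g|_Y\in\C$, the function $g\circ\chi$ is smooth, and
\[
g(\chi c(w,s))=g(f(w))\qquad(w\in\partial W,\ s<\e)
\]
for some $\e>0$ depending on $g$. Then $(X,\C')$ is a stratifold
\cite[Example 9]{Kr}. A {\it parametrized stratifold} is built from the empty
set by finitely many such attachments.

\begin{lem}\label{lem:collar}
In both cases $X$ has a $D$-open cover $\{U,V\}$, with a subordinate smooth
partition of unity, such that $U$ is a manifold without boundary and $V$ is
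homotopy equivalent to $Y$.
\end{lem}

\begin{proof}
Give $X$ the adjunction topology, where $Y$ carries the $D$-topology in case
(CW). Every plot of $X$ is continuous. This is clear in case (CW), and it
follows from the existence of bump functions in case (St). Hence the open
sets
\[
U=X\setminus Y,\qquad V_\e=Y\cup\chi c(\partial W\times[0,\e)),\qquad V=V_1
\]
are $D$-open.

The diffeology of $U$ is that of the manifold $W\setminus\partial W$. This is
again clear in case (CW). In case (St), every $g\in\C'$ is smooth on
$W\setminus\partial W$. Conversely, every compactly supported smooth function
on $W\setminus\partial W$ extends by zero to an element of $\C'$, so a plot
of $U$ is smooth in local coordinates.

Choose a smooth $\beta:[0,1)\to[0,1]$ which is $1$ on $[0,\frac13]$ and $0$
on $[\frac23,1)$. Let $\rho$ be $1$ on $Y$, $\beta(s)$ at $\chi c(w,s)$, and
$0$ elsewhere. Since $c(\partial W\times[0,\frac23])$ is closed in $W$, the
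function $\rho\circ\chi$ is smooth, and $\rho\in\C'$ in case (St). So
$\{1-\rho,\rho\}$ is a smooth partition of unity subordinate to $\{U,V\}$.

Define $r:V\to Y$ and $H:\R\times V\to V$ by $r(y)=H(t,y)=y$ for $y\in Y$,
and
\[
r(\chi c(w,s))=f(w),\qquad H(t,\chi c(w,s))=\chi c(w,\lambda(t)s).
\]
The inclusion $Y\to V$ is smooth, $r|_Y=\id$, $H(0,-)=r$ and $H(1,-)=\id$. So
it suffices to check that $r$ and $H$ are smooth.

In case (CW), a plot of $V$ locally comes from $Y$ or from the collar, and
the formulas are smooth on both. In case (St), we check smoothness on the
open cover $\{V\cap U,V_\e\}$ of $V$. For $g\in\C$, the function $g\circ r$
is smooth on the manifold $V\cap U$. On $V_{1/3}$ it agrees with
$\rho\cdot(g\circ r)$, whose extension by zero lies in $\C'$. Thus $r$ is
smooth. For $g\in\C'$, the function $g\circ H$ is smooth on
$\R\times(V\cap U)$ because $g\circ\chi$ is smooth. On $\R\times V_\e$ it
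equals $(t,x)\mapsto g(x)$ when $\e$ is small. Thus $H$ is smooth.
\end{proof}

\end{document}
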